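# Persistent currents at every spin polarisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the critical spin polarisation for persistent flow in a two-component Bose gas can be removed by a spin-independent change of the trap. In three-dimensional Gross–Pitaevskii theory with equal interaction strengths, we take any metastable one-component current, of any winding number, and add a thin auxiliary ring to its trap. If the total spin is conserved and this ring holds more than 4/5 of the atoms, an energy barrier protects the current throughout the Bloch ball, including its centre. If only the two populations are conserved, the threshold can be brought arbitrarily close to 1/2, whatever the winding number. In that case we also prove that a threshold is unavoidable: no trap supports a metastable current at a population imbalance of 0.04 or less.

---

A supercurrent in a scalar condensate owes its long life to the energy needed to make the density vanish. A two-component condensate with spin-independent interactions has no such protection, because its phase can unwind at constant density. Its currents survive only as far as the conservation of spin obstructs this unwinding [1].

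Beattie, Moulder, Fletcher and Hadzibabic [2] observed that a current of winding number $q=3$ in a toroidal $^{87}$Rb gas persists only in the outer shell $|\vec P|>0.64(1)$ of the Bloch ball, where $\vec P$ is the spin-polarisation vector. For a uniform one-dimensional ring, theory gives an energy barrier only for polarisation above $1-1/(2q^2)$, however strong the repulsion [3–5]. The stable shell thus shrinks to nothing as $q$ grows. This leaves open whether a critical polarisation is intrinsic to the gas or depends on the trap.

In this Letter, we show that the answer depends on what is conserved. With $\vec P$ conserved, we construct for every $q$ a trap in which the current is metastable at *all* polarisations. With only $P_z$ conserved, the same construction gives a threshold that is independent of $q$ and can approach $1/2$. We then prove that, with only $P_z$ conserved, the threshold exceeds a universal positive number. The results hold in three dimensions, for any repulsion strength, and need no symmetry of the trap.

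We set $\hbar^2/2M=1$ and describe the gas by $\Psi=(\psi_\uparrow,\psi_\downarrow)$, with $n=|\Psi|^2$, $\int n=1$ and

$$E_V[\Psi]=\int\Big(|\nabla\Psi|^2+Vn+\frac g2n^2\Big),\qquad \vec P=\int\Psi^\dagger\vec\sigma\,\Psi .\tag{1}$$

Here $g>0$, and we write $P=|\vec P|$. A *trap* is any smooth $V$ on $\mathbb R^3$ that tends to $+\infty$ at infinity. A sequence with bounded norm and energy has a subsequence converging in $L^2$ and $L^4$, along which each term of (1) is lower semicontinuous.

Call a state *admissible* if it has the prescribed norm and the prescribed $\vec P$ or $P_z$. A *well of height* $B>0$ is an $L^2$-open set whose admissible states have a finite lowest energy, at least $B$ below the energy of every admissible state on its boundary. A continuous evolution that respects the conservation laws cannot leave the well while its energy is less than $B$ above this minimum. This covers dissipative evolution, and the barrier survives weak spin-independent disorder.

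Our starting point is a metastable one-component current containing a fraction $0<f<1$ of the atoms, in a trap $V\ge0$. By this we mean a compact set $\mathcal K\subset L^2$ of scalar functions with $\int|\phi|^2=f$ and common energy $E_0$, such that every other nearby function of that norm has higher energy. Typically $\mathcal K$ is one state of winding number $q$, up to a phase.

Each $\phi\in\mathcal K$ is a smooth eigenfunction of $H_\phi=-\nabla^2+V+g|\phi|^2$, with eigenvalue $\mu$. Let $\mu_0$ be the lowest eigenvalue of $H_\phi$, and put

$$\Delta=\sup_{\mathcal K}(\mu-\mu_0)\le 2E_0/f .$$

This is the energy released when an atom flips its spin and leaves the current. For a uniform one-dimensional ring of radius $R_0$ it equals $q^2/R_0^2$.

The remaining fraction $b=1-f$ of the atoms goes into an auxiliary ring, whose radius $R$ satisfies

$$\lambda\equiv R^{-2}>\Delta .\tag{2}$$

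In the one-dimensional example this means $R<R_0/q$. Let $T_\varepsilon$ be the tube of radius $\varepsilon$ around the circle $r=R$, $z=0$, with angle $\theta$ and transverse coordinate $y=(r-R,z)/\varepsilon$. Take a smooth $w(y)$ with $\int w\,dy=1$ that is positive for $|y|<1$ and zero elsewhere, and set

$$\rho=\frac{b\,w(y)}{2\pi r\varepsilon^2},\qquad V_\varepsilon=V+\frac{\nabla^2\sqrt{1+\rho}}{\sqrt{1+\rho}}-g\rho .\tag{3}$$

The trap $V_\varepsilon$ is spin independent and equals $V$ outside $T_\varepsilon$. Atoms and spin may pass freely between the tube and the rest of the cloud.

**Theorem 1.** *Fix $P_1\in\big((1+f)/2,\,1\big]$ and $\delta_0>0$. There is $B>0$ such that, for all sufficiently small $\varepsilon$, the trap $V_\varepsilon$ has a well of height $B$*

*(i) at fixed $P_z$, for every $|P_z|\ge P_1$;*

*(ii) at fixed $\vec P$, for every $P\ge P_1$ and for every $P\le1-2f$.*

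*Outside $T_\varepsilon$, each state in the well is within $L^2$ distance $\delta_0$ of $\chi\phi$, for some unit spinor $\chi$ and some $\phi\in\mathcal K$.*

For $f<1/5$ we can take $P_1=1-2f$. A single trap then protects the current at every point of the Bloch ball, with a common barrier. At $P=0$ the current may contain up to half of the atoms. At bounded kinetic energy, closeness in $L^2$ implies closeness of the smoothly averaged current density, so it is the flow of $\phi$ that persists.

The mechanism has two regimes. At large $P$ the auxiliary ring carries one quantum of circulation and gains energy $\lambda$ for each minority atom it absorbs. At small $P$ it acts as a stiff ferromagnet. At fixed total spin it reaches its largest magnetisation when the rest of the cloud is fully polarised in the opposite direction. In both regimes a spin flip in the current costs $\lambda$ and releases at most $\Delta$.

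To prove Theorem 1, we first identify the limit $\varepsilon\to0$. Put $\Psi=\sqrt{1+\rho}\,\Phi$, as in Ref. [6]. After an integration by parts, the energy is, up to a constant,

$$E_\varepsilon=\int\Big[(1+\rho)|\nabla\Phi|^2+Vn+\frac g2(n-\rho)^2\Big]-b\overline V .\tag{4}$$

An overline denotes the average over $\theta$ on the circle. Let $\zeta(y,\theta)$ be the restriction of $\Phi$ to the tube. The map $\Psi\mapsto(\Phi,\zeta)$ is an isometry into

$$\mathcal H=L^2(\mathbb R^3)\oplus L^2(b\,w\,dy\,d\theta/2\pi),$$

and $\vec P$ is the sum of the polarisation vectors of the two parts.

Suppose that $\varepsilon\to0$ with $E_\varepsilon$ bounded. A subsequence of $\Phi$ converges in $L^2$ and $L^4$. Since $n-\rho=|\Phi|^2+\rho(|\Phi|^2-1)$,

$$\int\rho\,\big||\Phi|^2-1\big|\le|T_\varepsilon|^{1/2}\big(\|n-\rho\|_2+\|\Phi\|_4^2\big)=O(\varepsilon).\tag{5}$$

The quantity

$$\int\rho|\nabla\Phi|^2=b\int w\,\big(\varepsilon^{-2}|\nabla_y\zeta|^2+r^{-2}|\partial_\theta\zeta|^2\big)\frac{dy\,d\theta}{2\pi}$$

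is also bounded. Hence a subsequence of $\zeta$ converges, locally in $|y|<1$, to a function of $\theta$ alone. By (5) the limit has unit modulus and no norm is lost at $|y|=1$, so the pair converges in $\mathcal H$. Dropping the interaction term inside $T_\varepsilon$ and using lower semicontinuity gives

$$\liminf E_\varepsilon\ \ge\ \mathcal E[\Phi,\zeta]\equiv E_V[\Phi]+\lambda b\,\overline{|\zeta'|^2},\tag{6}$$

where now $|\zeta(\theta)|=1$ and $\int|\Phi|^2=f$.

We next find local minima of $\mathcal E$. Let $\Phi=(\phi_1,\phi_2)$ have $\int|\Phi|^2=f$ and be sufficiently close to $(\mathcal K,0)$. With $m=\int|\phi_2|^2$, we claim that

$$E_V[\Phi]+\lambda m\ge E_0,\tag{7}$$

with equality only if $m=0$ and $\phi_1\in\mathcal K$.

To see this, consider a sequence $\Phi\to(\phi,0)$, with $\phi\in\mathcal K$, on which the left side is at most $E_0$. By lower semicontinuity, each term of $E_V[\phi_1]$ converges to its value at $\phi$. The rescaled function $\tilde\phi=\phi_1/\sqrt{1-m/f}$ therefore has $E_V[\tilde\phi]=E_V[\phi_1]+(\mu+o(1))m$. Since $|\phi_1|^2\to|\phi|^2$ in $L^2$, the lowest eigenvalue of $H_{\phi_1}$ tends to $\mu_0$. Thus

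$$E_0\ge E_V[\phi_1]+\langle\phi_2|H_{\phi_1}|\phi_2\rangle+\lambda m\ge E_V[\tilde\phi]+(\lambda-\Delta-o(1))\,m .$$

By (2) and the metastability of $\mathcal K$, eventually $m=0$ and $\phi_1\in\mathcal K$. This proves (7).

By spin-rotation symmetry we may take $\vec P=P\hat z$, or $P_z=P$ in case (i). Put $x=(1-P)/2$. We treat the two regimes in turn.

(1) *Small polarisation, $P\le1-2f$, with $\vec P$ fixed.* Consider the admissible pair

$$\Phi=(0,\phi),\qquad \zeta=\big(\sqrt{1-s},\ \sqrt s\,e^{i\theta}\big),\qquad bs=x-f,\tag{8}$$

whose energy is $\mathcal E_P=E_0+\lambda(x-f)$.

Take any admissible pair with $\Phi$ close to some $\chi\phi$, and let $m$ be the smaller eigenvalue of $\int\Phi\Phi^\dagger$. Inequality (7) applies in the eigenbasis of this matrix. The polarisation vector of $\Phi$ has length $f-2m$. By the triangle inequality, $P_\zeta=|\overline{\zeta^\dagger\vec\sigma\zeta}|$ obeys $bP_\zeta\le P+f-2m$.

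The zeroth Fourier coefficient of $\zeta$ satisfies $|\overline\zeta|^2\le(1+P_\zeta)/2$, because the right side is the larger eigenvalue of $\overline{\zeta\zeta^\dagger}$. Therefore

$$b\,\overline{|\zeta'|^2}\ \ge\ b\,(1-|\overline\zeta|^2)\ \ge\ \frac{b(1-P_\zeta)}2\ \ge\ x-f+m .\tag{9}$$

Together, (7) and (9) give $\mathcal E\ge\mathcal E_P$, and equality requires $\Phi$ to be of the form $\chi\phi$. Let $\mathcal C$ be the set of pairs attaining equality. It contains (8), and it is compact by lower semicontinuity and the bound on $\zeta'$.

(2) *Large polarisation, $P>(1+f)/2$, with $P_z$ or $\vec P$ fixed.* Now consider

$$\Phi=(\phi,0),\qquad \zeta=\big(\sqrt{1-s}\,e^{i\theta},\ \sqrt s\big),\qquad bs=x,\tag{10}$$

whose energy is $\mathcal E_P=E_0+\lambda(b-x)$. The condition on $P$ says that $s<1/4$. Let $\mathcal C$ consist of these pairs, with any $\phi\in\mathcal K$ and any constant phases of the two components of $\zeta$.

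For a pair within distance $\delta$ of $\mathcal C$, write $\zeta=\sum_k(\alpha_k,\beta_k)e^{ik\theta}$. Then

$$\overline{|\zeta'|^2}-\overline{|\zeta_\uparrow|^2}=D-|\alpha_0|^2,\qquad D=\sum_{|k|\ge2}(k^2-1)|\alpha_k|^2+\sum_kk^2|\beta_k|^2 .$$

The first Fourier coefficient of $|\zeta|^2=1$ vanishes, so

$$\alpha_1\alpha_0^*+\alpha_2\alpha_1^*+\beta_1\beta_0^*+\beta_0\beta_{-1}^*=O(\delta)\big(|\alpha_0|+\sqrt D\big).$$

Indeed, the omitted products contain neither $\alpha_1$ nor $\beta_0$, and each has a factor other than $\alpha_{-1}$. The Cauchy–Schwarz inequality now gives

$$|\alpha_0|^2\le\Big[\frac13+\frac{2s}{1-s}+O(\delta)\Big]D .\tag{11}$$

For $s<1/4$ and small $\delta$ the bracket is less than one. Hence

$$b\,\overline{|\zeta'|^2}\ \ge\ b\,\overline{|\zeta_\uparrow|^2}=b-x+m,\qquad m=\int|\Phi_\downarrow|^2 .$$

Equality requires $D=\alpha_0=0$, and $|\zeta|=1$ then forces $\alpha_{-1}=0$. With (7), this gives $\mathcal E\ge\mathcal E_P$, with equality only on $\mathcal C$.

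In both regimes, therefore, $\mathcal E>\mathcal E_P$ for all admissible pairs at some small distance $\delta\le\delta_0$ from $\mathcal C$. We return to finite $\varepsilon$ by the method of Kohn and Sternberg [7], for which we need trial states that meet the constraints exactly.

Let $\eta_\varepsilon$ equal 1 on $T_\varepsilon$ and 0 outside $T_{\sqrt\varepsilon}$, and interpolate linearly in the logarithm of the distance from the circle. Then

$$\int|\nabla\eta_\varepsilon|^2=O(1/|\ln\varepsilon|),\qquad b_\varepsilon\equiv\int(1+\rho)\eta_\varepsilon^2=b+O(\varepsilon).$$

Let $\phi_\varepsilon$ be $(1-\eta_{\sqrt\varepsilon})\phi$, rescaled to contain the fraction $f_\varepsilon=1-b_\varepsilon<f$. For $P'$ in the same regime as $P$, take

$$\Phi=\chi\phi_\varepsilon+\eta_\varepsilon\zeta(\theta).$$

Here $\chi$ and $\zeta$ are as in (8) or (10), with $s$ computed from $P'$, $b_\varepsilon$ and $f_\varepsilon$. The two terms do not overlap, and integration over $\theta$ removes the transverse spin. The state therefore has norm 1 and polarisation exactly $P'\hat z$. On $T_{\sqrt\varepsilon}$ we have $n-\rho=\eta_\varepsilon^2$. As $\varepsilon\to0$ and $P'\to P$, the state thus tends to (8) or (10) in $\mathcal H$, and its energy (4) tends to $\mathcal E_P$.

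Let $\mathcal U$ be the set of states at distance less than $\delta$ from $\mathcal C$. There is $B>0$ such that $E_\varepsilon\ge\mathcal E_P+2B$ on the admissible boundary of $\mathcal U$, for all small $\varepsilon$ and all $P'$ near $P$. Otherwise (6) would produce an admissible pair at distance $\delta$ with $\mathcal E\le\mathcal E_P$. For small $\varepsilon$ and $|P'-P|$, the trial state lies in $\mathcal U$ with energy below $\mathcal E_P+B$. The minimum over the closure of $\mathcal U$ is then attained inside, and $\mathcal U$ is a well of height $B$.

Finitely many such intervals of $P'$ cover each of the compact ranges $[0,1-2f]$ and $[P_1,1]$. Hence $B$ and the bound on $\varepsilon$ can be chosen uniformly, which proves Theorem 1. ∎

The hypothesis of the theorem can be met for every $q$. Apply the same limit to a one-component gas with all its atoms in the tube. A unimodular $\zeta$ of bounded energy that is $L^2$-close to $e^{iq\theta}$ is uniformly close to it, and so has winding number $q$. It then obeys $\overline{|\zeta'|^2}\ge q^2$, with equality only for the plane wave. The minimisers in the resulting well form a set $\mathcal K$.

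We now ask whether conservation of the transverse spin is needed at small polarisation. Field gradients break this conservation law, while $P_z$ remains a constant of motion [2]. The next result shows that no choice of trap can make up for the loss.

**Theorem 2.** *In any trap, let $\Psi$ be a local minimum of the energy at fixed populations, and suppose that one component has non-zero current density. Then $|P_z|\ge4/99>0.04$. If the other component has zero current density, then $|P_z|\ge1/3$.*

For the proof we may assume that both populations are non-zero. The components are smooth eigenfunctions of the same real operator $H=-\nabla^2+V+gn$, with eigenvalues $\mu_\uparrow$ and $\mu_\downarrow$. Regard $\Psi$ as a vector in $\mathbb R^4$. Let $\Pi$ project onto the plane of the component with the lower eigenvalue (either one if they are equal), and put $\kappa=|\mu_\uparrow-\mu_\downarrow|$.

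Where $n>0$, define $u=\Psi/\sqrt n$ and $u_a=a\cdot u$ for $a\in\mathbb R^4$. Write $\langle\cdot\rangle=\int n\,(\cdot)$, and let

$$G=\langle uu^{T}\rangle,\qquad x=\langle|\Pi u|^2\rangle,\qquad p=1-2x=\pm P_z .$$

For smooth $\mathbb R^4$-valued functions $F,F'$ of $u$, set

$$Q(F,F')=\big\langle\nabla F\cdot\nabla F'-W\,F\cdot F'+\kappa\,F\cdot\Pi F'\big\rangle,\qquad W=|\nabla u|^2+\kappa|\Pi u|^2,\tag{12}$$

and $Q(F)=Q(F,F)$. The field $\sqrt n\,F(u)$ is a Lipschitz function of $\Psi$ that vanishes with $\Psi$, so it has finite energy even if $n$ has zeros.

Testing the Gross–Pitaevskii equations with $\sqrt n\,F$ gives $Q(u,F)=0$ for $F\perp u$. For $F\parallel u$ this holds identically, so it holds for all $F$. It follows that, for a constant matrix $A$ and a scalar function $h(u)$,

$$Q(Au,F)=\kappa\langle[\Pi,A]u\cdot F\rangle,\qquad Q(hu)=\langle|\nabla h|^2\rangle .\tag{13}$$

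A variation $\sqrt n\,Y$ with $Y\perp u$ leaves $n$ unchanged to first order. The corresponding second variation of $E_V-\sum_i\mu_i\int|\psi_i|^2$ equals $Q(Y)$, as one sees by subtracting the equations tested with $|Y|^2\Psi$. Local minimality therefore implies

$$Q(Y)\ge0\quad\text{whenever}\quad Y\perp u\ \text{ and }\ \ell(Y)\equiv\langle\Pi u\cdot Y\rangle=0 .\tag{14}$$

We first apply (14) to the conformal fields $a-u_au$, which Leung used for harmonic maps into spheres [8]. For a unit vector $a$, put $k_a=\langle|\nabla u_a|^2\rangle$. The identity $Q(u,u_aa)=0$ gives $Q(a,u_au)=-k_a$, and hence

$$Q(a-u_au)=3k_a-\langle W\rangle+\kappa|\Pi a|^2 .$$

Since $\ell(a-u_au)$ is linear in $a$, it vanishes for all $a$ orthogonal to some unit vector $\nu$. Summing over an orthonormal basis of that hyperplane yields

$$3k_\nu\le\kappa\,\big(2-3x-|\Pi\nu|^2\big).\tag{15}$$

This rules out $\kappa=0$. In that case $0=k_\nu=\langle|\nabla u|^2u_\nu^2\rangle$. Because there is a current, $\nabla u\ne0$ on an open set, and $\nu\cdot\Psi$ vanishes there. As $\nu\cdot\Psi$ solves a Schrödinger equation, unique continuation makes it vanish everywhere. Thus $G\nu=0$, the constant field $\nu$ is orthogonal to $u$, and $Q(\nu)=-\langle|\nabla u|^2\rangle<0$.

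If $[G,\Pi]=0$, then also $G\Pi\nu=0$, so $\ell(\nu)=0$, contradicting (14). If $[G,\Pi]\neq0$, some antisymmetric $A$ has $\ell(Au)\ne0$. By (13), adding a multiple of $Au$ to $\nu$ cancels $\ell$ without changing $Q$, again contradicting (14).

So $\kappa>0$, and orthogonality of the eigenfunctions of $H$ gives $[G,\Pi]=0$. For unit vectors $a\in\ker\Pi$ and $c\in\operatorname{ran}\Pi$, the rotation $Y=u_ca-u_ac$ has $\ell(Y)=0$ and $Q(Y)=\kappa\langle u_a^2-u_c^2\rangle$. Each eigenvalue of $G$ on $\operatorname{ran}\Pi$ is therefore at most each eigenvalue on $\ker\Pi$. The two pairs of eigenvalues sum to $x$ and $1-x$, so

$$p\ge0,\qquad G\ \ge\ x-\frac{1-x}2=\frac{1-3p}4 .\tag{16}$$

A component without current has constant phase on some ball. By unique continuation it is real up to a global phase, so $G$ is singular. Then (16) gives $p\ge1/3$, which is the second statement of the theorem.

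For the first statement we deform two global spin rotations. Let $\Sigma=1-2\Pi$, and let $J$ and $S$ be the real $4\times4$ matrices representing $i\sigma_z$ and $\sigma_x\cos\varphi+\sigma_y\sin\varphi$. The matrix $S\Sigma$ is antisymmetric, and $[\Pi,S\Sigma]=S$. Thus

$$\ell(S\Sigma u)=0,\qquad Q(S\Sigma u,F)=\kappa\langle Su\cdot F\rangle,\qquad Q(S\Sigma u)=\kappa p .$$

The same relations hold with $JS$ in place of $S$. Define

$$a=S\nu,\qquad h=u_\nu u_a,\qquad Y=u_\nu a-hu,\qquad Y'=hJu,\qquad\gamma=\langle u_\nu^2\rangle .$$

Both $Y$ and $Y'$ are orthogonal to $u$, and $\ell(Y')=0$. Since $Y$ changes sign under $\varphi\to\varphi+\pi$, we can choose $\varphi$ so that $\ell(Y)=0$. The terms quartic in $u$ cancel between the two cross terms, leaving

$$Q(S\Sigma u,Y)+Q(JS\Sigma u,Y')=\kappa\gamma .\tag{17}$$

It remains to bound $Q(Y)$ and $Q(Y')$. Directly from (12), $Q(Y')=\Gamma\equiv\langle|\nabla h|^2\rangle$. We have

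$$|\nabla h|^2=\nabla u_\nu\cdot\nabla(u_\nu u_a^2)+u_\nu^2|\nabla u_a|^2,\qquad|\nabla u_a|^2\le(1-u_a^2)|\nabla u|^2 .$$

For any scalar function $\omega(u)$, the identity $Q(u,\omega u_\nu\nu)=0$ reads

$$\langle\nabla u_\nu\cdot\nabla(\omega u_\nu)\rangle=\big\langle\omega\,(u_\nu^2|\nabla u|^2+\kappa U)\big\rangle,\qquad U=|\Pi u|^2u_\nu^2-u_\nu u_{\Pi\nu}.$$

Completing the square gives $U\ge-|\Pi\nu|^2/4$. Using the identity with $\omega=u_a^2$ and with $\omega=1$, and then (15), we obtain

$$\Gamma\le k_\nu-\kappa\langle(1-u_a^2)U\rangle\le k_\nu+\frac\kappa4|\Pi\nu|^2\le\kappa\,\frac{1+3p}6 .\tag{18}$$

Next, (13) with $A=a\nu^T$ gives

$$Q(Y)=\Gamma+\kappa\big\langle X\cdot u_\nu(a-2u_au)\big\rangle,\qquad X=u_{(1-\Pi)\nu}\,\Pi a-u_{\Pi\nu}\,(1-\Pi)a .$$

Here $|a-2u_au|=1$, and $\langle|X|^2\rangle\le\gamma$ because $[G,\Pi]=0$. So $Q(Y)\le\Gamma+\kappa\gamma$. Combining this with (14), (17) and (18), for every real $t$,

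$$0\le Q(S\Sigma u-tY)+Q(JS\Sigma u-tY')\le\kappa\Big[2p-2t\gamma+t^2\Big(\gamma+\frac{1+3p}3\Big)\Big].$$

Take $t=2/5$ and use $\gamma\ge(1-3p)/4$ from (16). The result is $0\le(198p-8)/75$, that is, $p\ge4/99$. ∎

Several ingredients of Theorem 1 are known for an isolated ring. The limit $s<1/4$ for unit circulation is due to Smyrnakis *et al.* [3]. Higher winding numbers were treated in Refs. [4,5], and Lamacraft [1] found the barriers of the incompressible ring. Kuklov and Svistunov [9] pointed out that conservation of a small total spin forces condensation into more than one orbital, as in (8). Mixtures in concentric annuli were studied in Ref. [10]. The new step here is to use one ring to set the cost of a spin flip throughout an arbitrary trap.

Other work has examined current decay in wide annuli numerically [11,12], or has controlled stability through unequal interactions, coherent coupling or Josephson barriers [12–15]. Currents at $P_z=0$ were also obtained in Ref. [2] by radio-frequency dressing, but that gas has $P=1$. We know of no earlier result that protects arbitrary winding numbers at $P=0$ with a fully spin-independent Hamiltonian, nor of a lower bound on the critical imbalance valid in all traps.

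Our results are limited to mean-field theory with exactly equal interactions, and the proof of Theorem 1 gives no numerical values for $\varepsilon$ or $B$. The protected states are spatially segregated in spin, unlike the co-rotating mixture of Ref. [2], so we do not claim to explain the measured value 0.64. For comparison, our threshold $(1+f)/2$ at fixed populations lies below that value for every $q$ when $f<0.28$. The uniform ring requires $17/18$ already at $q=3$.

The best possible threshold at fixed populations remains undetermined. Our theorems place it between $4/99$ and $1/2$, and between $1/3$ and $1/2$ if one component is at rest. The minimisers in Theorem 1(i) belong to the latter class: replacing the minority wave function by its modulus keeps the state in the well, and lowers the energy unless its current vanishes.

In summary, a thin auxiliary ring makes a supercurrent of any winding number metastable throughout the Bloch ball when the total spin is conserved. When only the populations are conserved, every trap has a non-zero critical polarisation, but it need not grow with the winding number. A natural next step is to determine the barriers for double-ring traps with experimental dimensions.

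---

[1] A. Lamacraft, "Persistent currents in ferromagnetic condensates", arXiv:1703.09834.

[2] S. Beattie, S. Moulder, R. J. Fletcher, and Z. Hadzibabic, Phys. Rev. Lett. **110**, 025301 (2013).

[3] J. Smyrnakis, S. Bargi, G. M. Kavoulakis, M. Magiropoulos, K. Kärkkäinen, and S. M. Reimann, Phys. Rev. Lett. **103**, 100404 (2009).

[4] Z. Wu and E. Zaremba, Phys. Rev. A **88**, 063640 (2013); arXiv:1309.1734.

[5] J. Smyrnakis, M. Magiropoulos, N. K. Efremidis, and G. M. Kavoulakis, J. Phys. B **47**, 215302 (2014).

[6] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[7] R. V. Kohn and P. Sternberg, Proc. R. Soc. Edinburgh A **111**, 69 (1989).

[8] P.-F. Leung, "On the stability of harmonic maps", Lecture Notes in Math. **949**, 122 (1982).

[9] A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. **89**, 170403 (2002); arXiv:cond-mat/0202538.

[10] F. Malet, G. M. Kavoulakis, and S. M. Reimann, "Mixtures of Bose gases confined in concentrically coupled annular traps", arXiv:0911.2355.

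[11] A. I. Yakimenko, K. O. Isaieva, S. I. Vilchinskii, and M. Weyrauch, Phys. Rev. A **88**, 051602(R) (2013).

[12] M. Abad, A. Sartori, S. Finazzi, and A. Recati, Phys. Rev. A **89**, 053602 (2014).

[13] Z. Wu *et al.*, "Mean-field yrast spectrum and persistent currents in a two-component Bose gas with interaction asymmetry", arXiv:1312.0869.

[14] M. Abad, Phys. Rev. A **93**, 033603 (2016).

[15] S. Chatterjee, N. Pradhan, R. Kanamoto, M. Bhattacharya, and P. K. Mishra, "Spinor condensate persistent currents in an atomtronic Josephson necklace", arXiv:2608.23560.
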